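# The divDiv and Gradgrad complexes beyond Lipschitz domains: the sharp Hölder exponent is 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly and Zulehner proved compact embeddings, closed ranges and a splitting of the biharmonic problem for the divDiv and Gradgrad complexes on strong Lipschitz domains. We determine how far these results extend on the Hölder scale. The embeddings are compact on all bounded $C^{0,\alpha}$ domains if and only if $\alpha>1/2$. The ranges are closed on all such domains if and only if $\alpha\ge1/2$. Potentials then exist in $H^{2\alpha-1}$, and for $\alpha<1$ we show that this exponent is optimal. Compactness also holds on domains that are only locally bi-Lipschitz equivalent to Hölder domains with $\alpha>1/2$, in particular on weak Lipschitz domains. The positive results are proved for a general class of BGG complexes, in every dimension and with mixed boundary conditions.

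## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain, and let $\mathbb S$ and $\mathbb T$ denote the symmetric and the trace-free matrices. The divDiv complex is

$$H(\operatorname{devGrad})\xrightarrow{\operatorname{devGrad}}H_{\mathbb T}(\operatorname{symRot})\xrightarrow{\operatorname{symRot}}H_{\mathbb S}(\operatorname{divDiv})\xrightarrow{\operatorname{divDiv}}L^2(\Omega),\tag{1}$$

where each operator has its maximal domain in $L^2$. Its adjoint is the Gradgrad complex with homogeneous boundary conditions. The domains $\mathring H$ of the adjoint operators are graph-norm closures of test fields.

For strong Lipschitz domains, Pauly and Zulehner [PZ1] proved that the embeddings

$$\mathring H_{\mathbb S}(\operatorname{Rot})\cap H_{\mathbb S}(\operatorname{divDiv})\hookrightarrow L^2,\qquad H_{\mathbb T}(\operatorname{symRot})\cap\mathring H_{\mathbb T}(\operatorname{Div})\hookrightarrow L^2\tag{2}$$

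are compact. They also obtained closed ranges and regular potentials. For trivial topology they proved exactness, and split the biharmonic Dirichlet problem into three second-order problems.

### Previous results

These theorems have been extended to the elasticity complex [PZ2] and to Bernstein–Gelfand–Gelfand (BGG) complexes in all dimensions, with the cohomology identified (Arnold–Hu [AH], Čap–Hu [CH1, CH2]). Pauly and Schomburg [PS] treated mixed boundary conditions. All these works assume a strong Lipschitz boundary.

Rougher domains have been treated in two special situations.

* **The de Rham complex.** Compactness is known on weak Lipschitz domains [Pi, BPS, LSW] and on certain domains with cusps [Wi, PWW]. The weak Lipschitz proofs use the bi-Lipschitz invariance of the exterior derivative, which the operators in (1) lack.
* **The first operator of a complex.** Here one has Korn-type inequalities on John domains [DG] and weighted ones on Hölder domains [ADL]. For the symmetric gradient, Weck [We] proved compactness under a cusp condition of order less than $2$. Nazarov [Na] showed that it fails at sufficiently sharp peaks.

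To my knowledge, neither embedding in (2) was known to be compact on weak Lipschitz domains, or on $C^{0,\alpha}$ domains for any $\alpha<1$.

### New results

Call a domain *weakly $C^{0,\alpha}$* if it is locally bi-Lipschitz equivalent to a $C^{0,\alpha}$ epigraph (Definition 2). Write $H^\sigma(\Omega)$ for the space of restrictions of $H^\sigma(\mathbb R^n)$, and $b_k$ for the Betti numbers of $\Omega$.

**Theorem A.** Let $\Omega\subset\mathbb R^3$ be a bounded domain.

1. If $\Omega$ is weakly $C^{0,\alpha}$ with $\alpha>1/2$, both embeddings (2) are compact.
2. If $\Omega$ is as in part 1, or is a $C^{0,1/2}$ domain, then (1) and its adjoint have closed ranges. The cohomology of (1) in degree $k$ has dimension $4b_k$. The biharmonic splitting of [PZ1] holds, with a finite-rank correction if $b_2\neq0$ (Corollary 7).
3. Suppose $\Omega$ is a $C^{0,\alpha}$ domain with $1/2\le\alpha\le1$, or is weak Lipschitz and $\alpha=1$. Then devGrad and symRot have bounded linear right inverses from their ranges into $H^{2\alpha-1}(\Omega)$.
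4. For every $\alpha\in(0,1)$ there is a topologically trivial $C^{0,\alpha}$ domain with the following property.
   * If $\alpha<1/2$, the ranges of devGrad and symRot are not closed.
   * If $\alpha=1/2$, neither embedding in (2) is compact.
   * If $\alpha\ge1/2$, the exponent $2\alpha-1$ in part 3 cannot be increased for either operator.

Theorem A is a case of Theorems B and C below. They show that an operator of order $r$ in a BGG complex with $m$ rows is governed by the number $r-m(1-\alpha)$.

The proof pushes the domain into itself by a distance $t$, mollifies at the smaller scale $t^{1/\alpha}$, and integrates the resulting chain homotopy over $t$. Several ingredients have precedents:

* Averaged homotopy operators go back to de Rham; see [CM, CMT] for Lipschitz domains.
* Integral representations over horns are classical for scalar functions [BIN].
* The transfer of homotopies to BGG complexes follows [CH2].
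* Attaching an exterior set to encode a boundary condition follows [GQ, Li2].

## 2. Setting and general theorems

### 2.1. BGG complexes

We recall the construction of [AH, CH1]. Let $n\ge2$, and let $V=V_0\oplus\dots\oplus V_{m-1}$ be an orthogonal sum of nonzero finite-dimensional Euclidean spaces. Let $\rho_1,\dots,\rho_n$ be commuting endomorphisms of $V$ with $\rho_\nu V_i\subset V_{i-1}$, where $V_{-1}=0$. Put $\rho(x)=\sum x_\nu\rho_\nu$. We call $\Lambda^\bullet\mathbb R^n\otimes V_i$ *row $i$*. On $V$-valued forms set

$$S=\sum_\nu dx_\nu\wedge\rho_\nu,\qquad d_V=d+S=e^{-\rho(x)}\,d\,e^{\rho(x)}.$$

Then $S^2=0$. The Moore–Penrose inverse $T$ of $S$ lowers the form degree by one and raises the row by one. It satisfies $T^2=0$ and $TST=T$. The map $\Pi=I-ST-TS$ is the orthogonal projection onto $Y=\ker S\cap\ker S^*$, and its products with $S$ and $T$ vanish.

**Standing assumption.** The degree $k$ part $Y^k$ lies in a single row $j_k$, and $j_0\le\dots\le j_n$.

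Define the finite sums

$$L=\sum_{a\ge0}(-Td)^a\Pi,\qquad M=\Pi\sum_{a\ge0}(-dT)^a,\qquad \Xi=T\sum_{a\ge0}(-dT)^a,$$

and put $D=\Pi dL$. The operator $D^k$ from $Y^k$-valued to $Y^{k+1}$-valued fields has constant coefficients. It is homogeneous of order

$$r_k=j_{k+1}-j_k+1\in\{1,\dots,m\}.$$

**Lemma 1.** On distributions over any open set,

$$ML=\Pi,\qquad LM=I-d_V\Xi-\Xi d_V,\qquad d_VL=LD,\qquad Md_V=DM,\qquad D\circ D=0.$$

*Proof.* This is the homological perturbation lemma; we include the short verification. The operator $\Theta=I-d_V\Xi-\Xi d_V$ commutes with $d_V$. From
$$Td_VT=T(I+dT)=(I+Td)T$$
we get $Td_V\Xi=T=\Xi d_VT$. Hence $T\Theta=\Theta T=0$, so $\Theta\Xi=0$ and $\Theta^2=\Theta$.

Directly from the definitions, $\Theta\Pi=L$ and $\Pi\Theta=M$. Thus $ML=\Pi L=\Pi$ and $LM=\Theta(I-ST-TS)\Theta=\Theta$. Finally $D=\Pi d_V\Theta\Pi=Md_VL$, which gives the remaining identities. ∎

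**The complex (1).** Take $n=3$, $V_0=\mathbb R^3$, $V_1=\mathbb R$ and $\rho(x)(v,a)=(ax,0)$. In vector proxies, $S$ acts on row 1 in degrees $0,1,2$ by
$$a\mapsto aI,\qquad w\mapsto\operatorname{spn}w,\qquad w\mapsto w,$$
where $(\operatorname{spn}w)z=w\times z$. Therefore $Y^\bullet=(\mathbb R^3,\mathbb T,\mathbb S,\mathbb R)$, $j_\bullet=(0,0,0,1)$, and

$$D^0=\operatorname{devGrad},\qquad D^1=\operatorname{symRot},\qquad D^2=-\operatorname{divDiv}.$$

**Other examples.** The de Rham complex has $m=1$. The choice $V_0=\Lambda^J$, $V_1=\Lambda^{J+1}$, $\rho(x)=\iota_x$ gives the basic family of [AH]. It has $m=2$ and contains the Hessian and elasticity complexes in every dimension. The conformal deformation complex [CH1] has $m=3$.

### 2.2. Domains and boundary conditions

Let $Q=(-1,1)^n$ and $0\le\alpha\le1$. By $C^{0,0}$ we mean bounded and uniformly continuous.

**Definition 2.** Let $\Omega\subset\mathbb R^n$ be bounded and open, and let $\Gamma\subset\partial\Omega$. The pair $(\Omega,\Gamma)$ is *weakly $C^{0,\alpha}$* if there are open sets $U,W$ with

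$$\Omega=U\setminus\overline W,\qquad\Gamma=\partial\Omega\cap U,$$

such that every $x_0\in\partial\Omega$ has an open neighbourhood $O$ and a bi-Lipschitz bijection $\Phi:O\to Q$ with $\Phi(x_0)=0$ and

$$\Phi(E\cap O)=\{y\in Q:y_n>g_E(y')\},\qquad g_E\in C^{0,\alpha}(\mathbb R^{n-1}),$$

for both $E=U$ and $E=W$. The graph of $g_E$ may miss $Q$. The pair is *strongly $C^{0,\alpha}$* if the charts can be chosen affine. We apply the same terms to the domain $\Omega$ when $U=\Omega$ and $W=\emptyset$.

Strongly $C^{0,\alpha}$ domains are the usual $C^{0,\alpha}$ domains. The full boundary condition $\Gamma=\partial\Omega$ corresponds to $U=\mathbb R^n$ and $W=\mathbb R^n\setminus\overline\Omega$.

*Remark.* Every weak Lipschitz pair in the sense of [BPS], and hence every pair considered in [PS], is weakly $C^{0,1}$. Indeed, by [Li1, Theorem 2.3] there is a bi-Lipschitz collar $\Psi:\partial\Omega\times[-1,1]\to\mathbb R^n$ with $\Psi(x,0)=x$, whose negative half lies in $\Omega$ and whose positive half lies outside $\overline\Omega$. Put
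$$W=\Psi(\Gamma\times(0,1)),\qquad U=\Omega\cup\Psi(\Gamma\times(-1,1)).$$
Only the interface points need checking. In collar coordinates, $W$ and $U$ are there the products of $\mathbb R^{n-2}$ with the sectors $0<\vartheta<\pi/2$ and $-\pi<\vartheta<\pi/2$. Apply a piecewise linear change of angle sending $-\pi,0,\pi/2$ to $-\pi/4,\pi/4,\pi$. This is bi-Lipschitz and turns the two sets into the epigraphs of $\pm\max(y_{n-1},0)$.

Let $1\le p<\infty$, and let a tilde denote extension by zero. For $u\in L^p(\Omega;Y^k)$ and $f\in L^p(\Omega;Y^{k+1})$ define

$$D^k_\Gamma u=f\quad\Longleftrightarrow\quad D^k\tilde u=\tilde f\ \text{ in }\mathcal D'(U).$$

This is the usual weak homogeneous boundary condition on $\Gamma$. These operators are closed and densely defined, and they form a complex. For $\Gamma=\emptyset$ they are the maximal operators.

Take the closure of $C_c^\infty(\mathbb R^n\setminus\overline\Gamma)$ in the Sobolev–Slobodeckij space $W^{\sigma,p}(\mathbb R^n)$. Let $W^{\sigma,p}_\Gamma(\Omega)$ be the space of restrictions of its elements to $\Omega$, with the quotient norm.

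### 2.3. Statements

Set

$$\sigma_k=r_k-m(1-\alpha).$$

**Theorem B.** Let $0\le k<n$ and $1\le p<\infty$. Assume one of the following.

* **(i)** $(\Omega,\Gamma)$ is weakly $C^{0,\alpha}$ and $0\le\sigma<\sigma_k$.
* **(ii)** $(\Omega,\Gamma)$ is weakly $C^{0,0}$, $r_k=m$ and $\sigma=0$.
* **(iii)** $(\Omega,\Gamma)$ is strongly $C^{0,\alpha}$, $\alpha>0$, $p=2$ and $\sigma=\sigma_k\ge0$.
* **(iv)** $(\Omega,\Gamma)$ is weakly $C^{0,1}$, $p=2$ and $\sigma=r_k$.

Then:

1. The range of $D^k_\Gamma$ is closed and has finite codimension in $\ker D_\Gamma^{k+1}$. If $U=\Omega$ and $W=\emptyset$, the quotient is isomorphic to $H^{k+1}_{\rm dR}(\Omega)\otimes V$.
2. There is a bounded linear map
$$\mathcal P:\operatorname{ran}D_\Gamma^k\to\operatorname{dom}D_\Gamma^k\cap W_\Gamma^{\sigma,p}(\Omega),\qquad D^k_\Gamma\mathcal P=I.$$
In cases (i) and (ii) it is compact as a map into $L^p(\Omega)$.

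Moreover, let $p=2$ and $0\le k\le n$. If (i) or (ii) applies to each of $D^{k-1}$ and $D^k$ that is present, then

$$\operatorname{dom}D^k_\Gamma\cap\operatorname{dom}(D_\Gamma^{k-1})^*\hookrightarrow L^2(\Omega;Y^k)\quad\text{is compact.}\tag{3}$$

Thus the whole complex is compact when $\alpha>1-1/m$. Regular decompositions follow by writing $u=\mathcal PDu+(u-\mathcal PDu)$. For $m=1$, case (ii) gives the Maxwell compactness property on every bounded domain with continuous boundary.

**Theorem C.** Let $0<\alpha<1$, $p=2$ and $\Gamma=\emptyset$. Let $D=D^k$ be either the first operator $D^0$ of any complex in §2.1, or symRot. There is a $C^{0,\alpha}$ domain, whose closure is homeomorphic to a closed ball, with the following properties.

1. If $\sigma\ge0$ and each $f\in\operatorname{ran}D$ has a potential $v$ with $\|v\|_{H^\sigma(\Omega)}\le C\|f\|_{L^2}$, then $\sigma\le\sigma_k$. In particular, the range is not closed if $\sigma_k<0$.
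2. If $\sigma_k=0$, the reduced inverse $D^{-1}:\operatorname{ran}D\to(\ker D)^\perp$ is not compact in $L^2$.

I do not claim optimality for every operator and boundary condition. Nor do I claim the endpoint $\sigma=\sigma_k$ for weakly $C^{0,\alpha}$ pairs with $0<\alpha<1$.

## 3. An inward deformation

Constants below do not depend on $t\in(0,1]$.

**Lemma 3.** Let $(\Omega,\Gamma)$ be weakly $C^{0,\alpha}$. There exist

* an open set $N\supset\overline\Omega$,
* a smooth function $s=s(t)$ on $(0,1]$ with $0<s\le t$ and $0\le s'\le1$, equal to $c_0t^{1/\alpha}$ if $\alpha>0$,
* a smooth map $(t,x)\mapsto G_t(x)$ from $(0,1]\times\mathbb R^n$ to $\mathbb R^n$,

such that, with $B_t(x)=\overline B(G_t(x),s(t))$,

$$|G_t(x)-x|\le Ct,\qquad|\partial_x^\beta\nabla_{t,x}G|\le C_\beta s^{-|\beta|},\tag{4}$$

$$|\{x:z\in B_t(x)\}|\le Cs^n\quad\text{for all }z,\tag{5}$$

$$B_t(x)\subset E\quad\text{for }x\in\overline E\cap N,\ E\in\{U,W\}.\tag{6}$$

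For a strongly $C^{0,\alpha}$ pair, $G$ can be chosen smooth on $[0,1]\times\mathbb R^n$, with each $G_t$ a diffeomorphism equal to the identity outside a fixed compact set.

*Proof.* Choose charts $\Phi_1,\dots,\Phi_J$ such that $N_0=\bigcup_j\Phi_j^{-1}(\frac14Q)$ contains $\partial\Omega$. Put $N=\Omega\cup N_0$. Take $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$ and $\chi=1$ on $\frac12Q$. For small $c>0$ define

$$F^j_t(x)=\Phi_j^{-1}\big(\Phi_j(x)+ct\,\chi(\Phi_j(x))e_n\big)$$

in the $j$th chart, and $F_t^j(x)=x$ elsewhere.

These maps are uniformly bi-Lipschitz homeomorphisms of $\mathbb R^n$. They are jointly Lipschitz in $(t,x)$, and they map $E$ into $E$ for $E=U,W$. The same is true of $F_t=F_t^J\circ\dots\circ F_t^1$. Consequently, each of these maps reduces $\operatorname{dist}(x,E^c)$ by at most a fixed factor.

Let $\varpi$ be a common continuous, nondecreasing modulus of continuity of the functions $g_E$, with $\varpi(\eta)=C\eta^\alpha$ if $\alpha>0$. Define $\eta(t)$ by $\eta+\varpi(\eta)=ct$. If $y\in\frac12Q$ lies in one of the epigraphs, then $B(y+cte_n,\eta(t))$ lies in that epigraph and in $\frac34Q$.

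For $c$ small, the first $j-1$ maps carry $\Phi_j^{-1}(\frac14Q)$ into $\Phi_j^{-1}(\frac12Q)$. It follows that

$$\operatorname{dist}(F_t(x),E^c)\ge\eta(t)/C\tag{7}$$

for $x\in E\cap N_0$, and by continuity for $x\in\overline E\cap N_0$. The set $\Omega\setminus N_0$ is a compact subset of $U$ and misses $\overline W$. So (7) holds on all of $\overline E\cap N$ after enlarging $C$.

Choose $s$ as in the statement with $3s\le\eta/C$. If $\alpha>0$, this is possible because $\eta(t)\ge c't^{1/\alpha}$. If $\alpha=0$, take a small multiple of the primitive of a smooth positive minorant of $\eta$.

In the strong case put $G=F$. In general, extend $F$ constantly in $t$ outside $[0,1]$. With a standard mollifier $\varphi$ on $\mathbb R^{n+1}$, put

$$G_t(x)=(F*\varphi_{c_1s(t)})(t,x),$$

where $c_1$ is so small that $|G_t-F_t|\le s$.

The first derivatives of $G$ are sums of convolutions of the bounded function $\nabla_{t,x}F$ with smooth kernels at scale $c_1s$. The coefficients in these sums are bounded and depend only on $t$. This gives (4). The set in (5) lies in $F_t^{-1}(\overline B(z,2s))$, which gives (5). Finally, (6) follows from (7). ∎

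## 4. The homotopy operators

### 4.1. Identities

Fix $\psi\in C_c^\infty(B(0,1))$ with $\int\psi=1$. For $|y|\le1$ put

$$H_y(t,x)=G_t(x)+s(t)y,\qquad h_y=H_y-x,\qquad \hat H_y(\tau,t,x)=x+\tau h_y(t,x).$$

For a smooth $V$-valued form $\omega$, define $t$-dependent forms on $\mathbb R^n$ by

$$A_t\omega+dt\wedge K_t\omega=e^{-\rho(x)}\int\psi(y)\,H_y^*(e^\rho\omega)\,dy,$$

$$\kappa_t\omega-dt\wedge\mu_t\omega=e^{-\rho(x)}\int\psi(y)\int_0^1\iota_{\partial_\tau}\hat H_y^*(e^\rho\omega)\,d\tau\,dy.$$

Pullback commutes with the exterior derivative in $(t,x)$. Comparing the terms with and without $dt$ gives

$$d_VA_t=A_td_V,\qquad\partial_tA_t=d_VK_t+K_td_V.\tag{8}$$

In the same way, Cartan's homotopy formula in $\tau$ gives

$$A_t-I=d_V\kappa_t+\kappa_td_V,\qquad K_t=\partial_t\kappa_t+d_V\mu_t-\mu_td_V.\tag{9}$$

Since $\partial_\tau\hat H_y=h_y=O(t)$ and $\nabla_x\hat H_y=O(1)$, we have $\|\kappa_t\omega\|_\infty\le Ct\|\omega\|_\infty$. By (9), $A_t\omega\to\omega$ in $\mathcal D'$ as $t\to0$ for every $\omega\in C_c^\infty$.

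Now set

$$R_t=MA_tL,\qquad R=R_1,\qquad P_t=MK_tL,\qquad P^\varepsilon=-\int_\varepsilon^1P_t\,dt.$$

By Lemma 1 and (8), for $f\in C_c^\infty(\mathbb R^n;Y)$,

$$DRf=RDf,\qquad R_\varepsilon f=Rf+DP^\varepsilon f+P^\varepsilon Df,\qquad R_\varepsilon f\to f\ \text{ in }\mathcal D'\ \text{ as }\varepsilon\to0.\tag{10}$$

### 4.2. Kernel bounds

Fix $k$ and write $r=r_k$. In the rest of this section, $P_t$ acts from $Y^{k+1}$-valued to $Y^k$-valued fields.

**Lemma 4.** The operators $R_t$ and $P_t$ have smooth kernels supported in $\{(x,z):z\in B_t(x)\}$. The kernel of $P_t$ satisfies

$$|\partial_x^\beta\partial_z^\gamma p_t(x,z)|\le C_{\beta\gamma}\,t^{m-1}s^{r-m-n-|\beta|-|\gamma|}.\tag{11}$$

Consequently, for $\sigma\ge0$,

$$\|P_t\|_{L^p(\mathbb R^n)\to W^{\sigma,p}(\mathbb R^n)}\le Ct^{m-1}s^{r-m-\sigma}.\tag{12}$$

*Proof.* There is a fixed polynomial $\mathcal J$ with values in $\operatorname{Hom}(\Lambda^{k+1},\Lambda^k)$ such that

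$$K_t\omega(x)=\int\psi(y)\,e^{\rho(h_y)}\mathcal J(\nabla_xG,\partial_tG+s'y)\,\omega(G_t(x)+sy)\,dy.\tag{13}$$

A similar formula holds for $A_t$. Substituting $z=G_t(x)+sy$ gives smooth kernels with the stated support, and $h_y$ becomes $z-x$.

The block of $e^{\rho(z-x)}$ that lowers the row by $l$ is $\rho(z-x)^l/l!$, which is $O(t^l)$ on the support. So the corresponding block of the kernel of $K_t$ is $O(t^ls^{-n})$. By (4) and $s\le t$, each derivative in $x$ or $z$ multiplies this bound by at most $C/s$.

The component of $L$ from $Y^{k+1}$ to row $j_{k+1}+a'$ has order $a'$. The component of $M$ from row $j_k-a$ to $Y^k$ has order $a$. Between them, $K_t$ must lower the row by

$$l=r-1+a+a'\le m-1.\tag{14}$$

Integrating $L$ by parts, we see that this term contributes $O\big(t^{r-1}(t/s)^{a+a'}s^{-n}\big)$ to $p_t$. Since $a+a'\le m-r$ and $t/s\ge1$, this proves (11).

Schur's test and (5) give (12) for integer $\sigma$. Interpolation between consecutive integers gives the other values. ∎

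**Proposition 5.**

* In cases (i) and (ii), $P^\varepsilon$ converges in the operator norm of $L^p(\mathbb R^n)\to W^{\sigma,p}(\mathbb R^n)$ to an operator $P$.
* In case (iii), $P^\varepsilon$ converges strongly to a bounded operator $P:L^2\to H^{\sigma_k}$.
* In case (iv), there are operators $\hat P^\varepsilon$ with smooth kernels supported where $z\in\bigcup_{\varepsilon\le t\le1}B_t(x)$. They converge strongly to a bounded operator $\hat P:L^2\to H^r$ with $D\hat P=DP$, where $P$ is given by case (i).

The two endpoint cases need a summation lemma. For $\lambda\in\{1,2,4,\dots\}$, say that $f$ has *frequency $\lambda$* if its Fourier transform is supported in $\lambda\le(1+|\xi|^2)^{1/2}<2\lambda$.

**Lemma 6.** Let $\mathcal T_t:L^2\to H^{\sigma+1/2}$ be a continuous family of bounded operators for $0<t\le1$. Suppose that, for all $\lambda$ and all $f$ of frequency $\lambda$,

$$\int_0^1\|\mathcal T_tf\|_{H^b}\,dt\le C\lambda^{b-\sigma}\|f\|_{L^2},\qquad b=\sigma\pm\tfrac12.$$

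Then $\int_\varepsilon^1\mathcal T_t\,dt$ converges strongly to a bounded operator $L^2\to H^\sigma$.

*Proof.* Decompose $f=\sum f_\lambda$ orthogonally by frequency. Use the better of the two values of $b$. The frequency $\lambda'$ part of $\int_\varepsilon^1\mathcal T_tf_\lambda\,dt$ then has $H^\sigma$ norm at most
$$C\min(\lambda/\lambda',\lambda'/\lambda)^{1/2}\|f_\lambda\|_{L^2}.$$
Young's inequality for sequences gives an operator bound independent of $\varepsilon$. On finite sums of the $f_\lambda$, which are dense, the integral converges absolutely. ∎

### 4.3. Proof of Proposition 5

**Cases (i) and (ii).** In case (i), the right side of (12) is $Ct^{-1+(\sigma_k-\sigma)/\alpha}$. In case (ii) it is $Ct^{m-1}$. Both are integrable on $(0,1)$.

**Case (iii).** Now $(G_t(x)-x)/t$ and $\nabla_{t,x}G$ are bounded together with all their $x$-derivatives, uniformly in $t$. Expand the integrand of (13) in monomials of $y$. The block of $K_t$ that lowers the row by $l$ becomes a finite sum of terms

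$$t^l\,c_t(x)\int y^\gamma\psi(y)\,\omega(G_t(x)+sy)\,dy,$$

with $c_t$ and all its derivatives uniformly bounded.

Each such term is a convolution with a test function at scale $s$, followed by composition with $G_t$ and multiplication by $t^lc_t$. Composition with $G_t$ and multiplication by $c_t$ are uniformly bounded on every $H^b$, $b\in\mathbb R$. Using (14), we obtain for $f$ of frequency $\lambda$

$$\|P_tf\|_{H^b}\le C\sum_{i=0}^{m-r}t^{r-1+i}\lambda^{b+i}(1+s\lambda)^{-m-1}\|f\|_{L^2}.$$

Since $s=c_0t^{1/\alpha}$, the $i$th term has integral at most $C\lambda^{b+i-\alpha(r+i)}\|f\|_{L^2}$. The exponent is largest at $i=m-r$, where it equals $b-\sigma_k$. Lemma 6 applies.

**Case (iv).** Here $s=c_0t$. We modify $P_t$ so that it annihilates constants.

For a constant $v\in Y^{k+1}$ we have $Lv=v$ and $d_Vv=0$. Define matrix functions $\mathsf a_t$ and $\mathsf b_t$ by
$$\mathsf a_t(x)v=(M\kappa_tv)(x),\qquad \mathsf b_t(x)v=(M\mu_tv)(x),$$
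with $\mathsf b_t=0$ if $k=0$. By (9),

$$P_tv=\partial_t(\mathsf a_tv)+D(\mathsf b_tv).\tag{15}$$

The row $i$ components of $\kappa_tv$ and $\mu_tv$ are averages of polynomials in $h_y$ and its first derivatives. They are homogeneous of degree $1+j_{k+1}-i$ in the undifferentiated $h_y$, and $\kappa_tv$ does not involve $\partial_th_y$. The operator $M$ differentiates these components $j_k-i$ and $j_{k-1}-i$ times, respectively. So (4) gives

$$|\partial_x^\beta\mathsf a_t|+t|\partial_x^\beta\partial_t\mathsf a_t|\le C_\beta t^{r-|\beta|},\qquad|\partial_x^\beta\mathsf b_t|\le C_\beta t^{r-1+r_{k-1}-|\beta|}.\tag{16}$$

Put $\bar f_t(x)=\int\psi(y)f(H_y(t,x))\,dy$ and

$$\hat P_tf=P_tf-\partial_t(\mathsf a_t\bar f_t)-D(\mathsf b_t\bar f_t).$$

The kernel $\hat p_t$ is supported where $z\in B_t(x)$, so $|x-z|\le Ct$ on its support. By (4), (11) and (16),

$$|\partial_x^\beta\partial_z^\gamma\hat p_t|\le C_{\beta\gamma}t^{r-1-n-|\beta|-|\gamma|}.$$

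By (15), $\int\hat p_t(x,z)\,dz=0$.

Let $f$ have frequency $\lambda$. In $\int\partial_x^\beta\hat p_t(x,z)f(z)\,dz$ we may replace $f(z)$ by $f(z)-f(x)$, which gains a factor $Ct\lambda$ in $L^2$. Alternatively, write $f=f_0+\sum\partial_\nu f_\nu$ with all $\|f_\nu\|_{L^2}\le C\lambda^{-1}\|f\|_{L^2}$ and integrate by parts. This gains a factor $C(t\lambda)^{-1}$. Hence

$$\|\hat P_tf\|_{H^b}\le Ct^{r-1-b}\min\big(t\lambda,(t\lambda)^{-1}\big)\|f\|_{L^2}$$

for integers $b\ge0$, and by interpolation for all $b\ge0$. For $b=r\pm\frac12$, the integral over $t$ is at most $C\lambda^{b-r}\|f\|_{L^2}$.

By Lemma 6, the operators

$$\hat P^\varepsilon f:=-\int_\varepsilon^1\hat P_tf\,dt-\mathsf a_1\bar f_1=P^\varepsilon f-\mathsf a_\varepsilon\bar f_\varepsilon+D\int_\varepsilon^1\mathsf b_t\bar f_t\,dt$$

converge strongly from $L^2$ to $H^r$. Since $\|\mathsf a_\varepsilon\bar f_\varepsilon\|_{L^2}\le C\varepsilon^r\|f\|_{L^2}$ and $D\circ D=0$, the limit satisfies $D\hat P=DP$. ∎

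## 5. Proof of Theorem B

For a field $f$ on $\Omega$, write $Pf$ and $Rf$ for the restrictions to $\Omega$ of $P\tilde f$ and $R\tilde f$.

**Step 1: the homotopy formula.** Let $f\in\ker D_\Gamma^{k+1}$, and let $O\Subset U\cap N$ be open. By (4) and (6), the set
$$\overline O\cup\bigcup\{B_t(x):x\in\overline O,\ 0<t\le1\}$$
is a compact subset of $U$.

Let $f_j\in C_c^\infty(\mathbb R^n)$ be mollifications of $\tilde f$ converging in $L^p$. For large $j$, $Df_j$ vanishes on this compact set, so $P^\varepsilon Df_j=0$ on $O$ for every $\varepsilon$. In (10), first let $\varepsilon\to0$ and then $j\to\infty$. Proposition 5 gives

$$\tilde f=R\tilde f+DP\tilde f\quad\text{in }\mathcal D'(U\cap N).\tag{17}$$

In case (iv) we now replace $P^\varepsilon$ and $P$ by $\hat P^\varepsilon$ and $\hat P$. This preserves (17).

**Step 2: the boundary condition.** Let $f\in L^p(\Omega)$. Since $\tilde f=0$ on $W$, (6) shows that the test functions $R\tilde f$ and $P^\varepsilon\tilde f$ vanish near each point of $\overline W\cap N$. This set contains $\overline\Gamma$. Hence $P$ and $R$ map $L^p(\Omega)$ boundedly into $W_\Gamma^{\sigma,p}(\Omega)$.

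Since $U\setminus\Omega\subset\overline W$, the functions $P\tilde f$ and $R\tilde f$ agree on $U\cap N$ with the zero extensions of $Pf$ and $Rf$. On $U\setminus\overline\Omega$ all zero extensions vanish, and these two open sets cover $U$. So (17) gives

$$Pf\in\operatorname{dom}D_\Gamma^k,\qquad D_\Gamma^kPf=f-Rf\qquad(f\in\ker D_\Gamma^{k+1}).\tag{18}$$

The identity $DR=RD$ extends to distributions. For $x\in U\cap N$, the kernel of $R$ at $x$ is supported in $U$. Therefore

$$Ru\in\operatorname{dom}D_\Gamma,\qquad D_\Gamma Ru=RD_\Gamma u\qquad(u\in\operatorname{dom}D_\Gamma).\tag{19}$$

**Step 3: closed range and potentials.** Put $Z=\ker D_\Gamma^{k+1}$ and $Z_0=\operatorname{ran}D_\Gamma^k$. The operator $R$ has a smooth kernel, so it is compact on $L^p(\Omega)$. By (19) it preserves $Z$ and $Z_0$. By Riesz–Schauder theory, $(I-R)Z$ is closed and has finite codimension in $Z$. By (18),
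$$(I-R)Z\subset Z_0\subset Z.$$
Hence $Z_0$ is also closed and has finite codimension in $Z$.

Since $I-R$ is Fredholm on $Z_0$, there is a bounded operator $\mathcal K$ on $Z_0$ such that $\pi=I-(I-R)\mathcal K$ has finite rank. Each $f=D_\Gamma u\in Z_0$ has the potential $Pf+Ru\in W_\Gamma^{\sigma,p}(\Omega)$. Choosing such potentials on a basis gives a linear right inverse $\mathcal P_0$ of $D^k_\Gamma$ on $\operatorname{ran}\pi$. Then

$$\mathcal P=P\mathcal K+\mathcal P_0\pi$$

is the required right inverse. In cases (i) and (ii), $P$ is a norm limit of operators with smooth kernels, so $\mathcal P$ is compact into $L^p(\Omega)$.

In degree zero $K_t=0$, and Step 1 gives $f=Rf$ on $\ker D^0_\Gamma$. So this kernel is finite-dimensional too.

**Step 4: the compact embedding.** For $p=2$ we have the orthogonal decomposition

$$L^2=\operatorname{ran}D_\Gamma^{k-1}\oplus\big(\ker D_\Gamma^k\cap\ker(D_\Gamma^{k-1})^*\big)\oplus(\ker D_\Gamma^k)^\perp,$$

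whose middle summand is finite-dimensional.

The reduced inverse of $D_\Gamma^k$ is $\mathcal P$ followed by an orthogonal projection, so it is compact. The reduced inverse of $(D_\Gamma^{k-1})^*$ is the adjoint of that of $D_\Gamma^{k-1}$, so it is compact as well. These two operators recover the third and first components of $u$ from $D_\Gamma^ku$ and $(D_\Gamma^{k-1})^*u$. This proves (3).

**Step 5: cohomology.** Let $U=\Omega$ and $W=\emptyset$. We use de Rham's theorems: distributional and smooth forms on $\Omega$ have the same cohomology, and a class is determined by its periods. By Lemma 1, $f\mapsto[e^\rho Lf]$ defines a map
$$Z/Z_0\to H_{\rm dR}^{k+1}(\Omega)\otimes V.$$

By (6), the balls $B_1(x)$ with $x\in\overline\Omega$ fill a compact subset of $\Omega$. Hence $R$ and $A_1$ map $\mathcal D'(\Omega)$ into $C^\infty(\overline\Omega)$.

*Injectivity.* Suppose $Lf=d_V\beta$ for a distribution $\beta$ on $\Omega$. Then $f=DM\beta$. By (18), $f=D(Pf+RM\beta)\in Z_0$.

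*Surjectivity.* Let $\omega$ be smooth on $\Omega$ with $d_V\omega=0$. Each map $H_y(1,\cdot):\Omega\to\Omega$ is homotopic to the identity, so $e^\rho A_1\omega$ and $e^\rho\omega$ have the same periods. The field $f=MA_1\omega$ lies in $Z$, and Lemma 1 gives $Lf=A_1\omega-d_V\Xi A_1\omega$. Thus $f$ is mapped to $[e^\rho\omega]$. ∎

*Remark.* On weak Lipschitz pairs with $p=2$, weak and strong boundary conditions coincide. Given $u\in\operatorname{dom}D_\Gamma^k$, put $z=u-\mathcal PDu$. Then $u=\mathcal PDu+Rz+D\hat Pz$, the last term being absent for $k=0$. By case (iv), each term is a graph-norm limit of restrictions of fields in $C_c^\infty(\mathbb R^n\setminus\overline\Gamma)$. So (3) contains the $L^2$ compactness theorems of [PS].

## 6. Proof of Theorem C

### 6.1. The domain

Fix $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. For small $\ell>0$ put $\delta=\ell^{1/\alpha}$, so that $\delta/\ell\to0$ as $\ell\to0$. We use two kinds of bump on $\mathbb R^{n-1}$:

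$$\text{needle: }\ \ell\prod_{\nu<n}\zeta(x_\nu/\delta),\qquad\qquad\text{fin }(n=3):\ \ell\,\zeta(x_1/\delta)\,\zeta(x_2/\ell).$$

Needles are used for $D^0$ and fins for symRot. A *cluster* consists of a bump and its translates by $5i\delta e_1$ for $i=1,\dots,m$.

Let $\ell$ run through a sequence tending rapidly to zero. For each $\ell$, place a cluster in $(-\frac12,\frac12)^{n-1}$, keeping all supports disjoint. If $n=3$ we may place one cluster of each kind. Let $g$ be the supremum of all the bumps and set

$$\Omega=\{x:x'\in(-1,1)^{n-1},\ -1<x_n<g(x')\}.$$

Between two points $x'$ and $y'$, each bump varies by at most
$$C\ell\min(1,|x'-y'|/\delta)\le C|x'-y'|^\alpha.$$
So $g\in C^{0,\alpha}$. Thus $\Omega$ is a $C^{0,\alpha}$ domain whose closure is homeomorphic to a closed ball.

Fix a cluster and centre the horizontal coordinates at its first bump. Let $\Omega_\ell$ be the part of $\Omega\cap\{x_n>0\}$ under that bump. Below we construct $u\in\operatorname{dom}D$, vanishing outside $\Omega_\ell$, and $w\in C_c^\infty(\Omega_\ell)$ with two properties. First, $w$ and its translates $w(\cdot-5i\delta e_1)$, $1\le i\le m$, are orthogonal to $\ker D$. Second,

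$$|\langle u,w\rangle|\ge c\,\delta^{\sigma_k}\|Du\|\,\|w\|>0.\tag{20}$$

Unlabelled norms in this section are $L^2$ norms.

These properties imply the theorem. Let $v\in H^\sigma(\mathbb R^n)$ satisfy $Dv=Du$ in $\Omega$. Since $\sigma_k<m$, it suffices to consider $0\le\sigma\le m$. We have $\langle v,w\rangle=\langle u,w\rangle$, while $v$ is orthogonal to the $m$ translates of $w$. Let $\Delta^m$ be the $m$th difference with step $5\delta e_1$. By Plancherel's theorem,

$$|\langle u,w\rangle|=|\langle\Delta^mv,w\rangle|\le C\delta^\sigma\|v\|_{H^\sigma}\|w\|.$$

With (20) this gives

$$\|v\|_{H^\sigma}\ge c\,\delta^{\sigma_k-\sigma}\|Du\|.\tag{21}$$

Letting $\ell\to0$ proves part 1.

For part 2, note that the fields $Du/\|Du\|$ from different clusters have disjoint supports, so they are orthonormal. By (21) with $\sigma=\sigma_k=0$, their images under the reduced inverse have norm at least $c$. So that operator is not compact.

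It remains to construct $u$ and $w$. Fix $0\ne\phi_0\in C_c^\infty(0,1)$ and $\eta\in C_c^\infty(-1,1)$ with $\int\eta=1$. Put $\phi(x_n)=\phi_0(x_n/\ell)$. The fields $u$ below vanish near $x_n=0$, so their zero extensions from $\Omega_\ell$ are smooth in $\Omega$.

### 6.2. The operator symRot

Here $\delta^{\sigma_1}=\ell^2/\delta$ and $|\Omega_\ell|\le C\delta\ell^2$. On the fin define the trace-free field

$$u=\big(x_1\phi'(x_3)e_1+\phi(x_3)e_3\big)\otimes e_2.$$

Taking the rotation row by row gives

$$\operatorname{Rot}u=\phi'\,(e_1\otimes e_3-e_3\otimes e_1)-x_1\phi''\,e_1\otimes e_1.$$

Hence $\operatorname{symRot}u=-x_1\phi''\,e_1\otimes e_1=O(\delta\ell^{-2})$.

Put $\chi(x_1)=\int_{-\infty}^{x_1/\delta}\eta$ and $\theta(x_2,x_3)=\eta(x_2/\ell)\,\phi_0''(x_3/\ell)$, and define

$$\Psi=\nabla^2(\chi\theta)-\chi\nabla^2\theta,\qquad w=\operatorname{Rot}\Psi.$$

Every term of $\Psi$ contains a derivative of $\chi$, so $\Psi\in C_c^\infty(\Omega_\ell;\mathbb S)$. Therefore $w$ and its $m$ translates are trace-free and orthogonal to $\ker\operatorname{symRot}$.

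The rows of $w$ are $-\nabla\chi\times\nabla\partial_i\theta=O(\delta^{-1}\ell^{-2})$. Consequently,

$$\|\operatorname{symRot}u\|\,\|w\|\le C\ell^{-4}|\Omega_\ell|\le C\delta\ell^{-2}.$$

On the other hand, $\Psi_{11}=\chi''\theta$ and $\int x_1\chi''\,dx_1=-1$. So

$$\langle u,w\rangle=\langle\operatorname{symRot}u,\Psi\rangle=\iint\phi''\theta\,dx_2\,dx_3=\int_0^1(\phi_0'')^2>0.$$

This proves (20).

### 6.3. The first operator of any complex

These fields generalise the bending modes of a thin rod, which are used for elasticity in [Na].

Since $V_0\subset Y^0$, the standing assumption gives $j_0=0$ and $\bigcap_\nu\ker\rho_\nu=V_0$. Hence some product of $m-1$ of the $\rho_\nu$ is nonzero. By polarisation, $\rho(e)^{m-1}\ne0$ for some unit vector $e$. Choose the coordinates in §6.1 so that $e=e_n$. Pick $v_0\in V_{m-1}$ with $a=\rho_n^{m-1}v_0\ne0$.

On the needle put

$$\omega=e^{-\rho(x',0)}\sum_{i=0}^{m-1}(-1)^i\phi^{(i)}(x_n)\,\rho_n^{m-1-i}v_0,\qquad u=M\omega.$$

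Then $u$ is the row 0 component of $\omega$, so $u=\phi\,a+O(\delta/\ell)$. Applying $d_V$ makes the sum telescope:

$$d_V\omega=(-1)^{m-1}\phi^{(m)}(x_n)\,e^{-\rho(x',0)}v_0\,dx_n.$$

Row $i$ of this form is $\phi^{(m)}$ times a homogeneous polynomial of degree $m-1-i$ in $x'$. The operator $M$ differentiates it $r_0-1-i$ times, and each derivative costs at most $C/\delta$. Thus

$$|Du|=|Md_V\omega|\le C\ell^{-m}\delta^{m-r_0}=C\delta^{-\sigma_0}.$$

If $Dz=0$, then $e^\rho Lz$ is constant, so $z$ is a polynomial of degree less than $m$. Therefore

$$w=a\,\phi_0^{(2m)}(x_n/\ell)\prod_{\nu<n}\eta(x_\nu/\delta)$$

and its $m$ translates are orthogonal to $\ker D$. Finally,

$$|\langle u,w\rangle|=\delta^{n-1}\ell\Big(|a|^2\int_0^1(\phi_0^{(m)})^2+O(\delta/\ell)\Big),\qquad\|Du\|\,\|w\|\le C\delta^{-\sigma_0}\delta^{n-1}\ell.$$

This proves (20) for small $\ell$. ∎

## 7. Proof of Theorem A and the biharmonic splitting

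For the complex (1) we have
$$m=2,\qquad\dim V=4,\qquad(\sigma_0,\sigma_1,\sigma_2)=(2\alpha-1,\,2\alpha-1,\,2\alpha).$$

Part 1 of Theorem A is (3) for $k=1,2$.

The statements on ranges and cohomology in part 2 follow from cases (i) and (iii) of Theorem B and the closed range theorem. In degree zero, the kernel is the four-dimensional space of fields $ax+b$.

Part 3 follows from cases (iii) and (iv).

Part 4 is Theorem C, applied to a domain carrying both needles and fins. For $\alpha=1/2$, the reduced inverse of symRot is not compact, and hence neither is its adjoint. These two operators map boundedly into the second and the first space in (2), respectively. So both embeddings fail to be compact.

It remains to prove the splitting. Put

$$X=H_{\mathbb T}(\operatorname{symRot})\cap(\ker\operatorname{symRot})^\perp,\qquad\mathcal H=\ker\operatorname{divDiv}\cap(\operatorname{ran}\operatorname{symRot})^\perp,$$

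and let $\pi_{\mathcal H}$ be the orthogonal projection onto $\mathcal H$.

**Corollary 7.** Let $\Omega\subset\mathbb R^3$ be a bounded domain that is $C^{0,1/2}$, or weakly $C^{0,\alpha}$ with $\alpha>1/2$. Then $\dim\mathcal H=4b_2$. For $f\in H^{-1}(\Omega)$, the following consecutive problems for $q\in H_0^1$, $E\in X$ and $u\in H_0^1$ are well posed:

$$\begin{aligned}
(\nabla q,\nabla\varphi)&=-\langle f,\varphi\rangle&&\forall\varphi\in H_0^1,\\
(\operatorname{symRot}E,\operatorname{symRot}\Phi)&=-(qI,\operatorname{symRot}\Phi)&&\forall\Phi\in X,\\
(\nabla u,\nabla\varphi)&=-\big(\operatorname{tr}(qI+\operatorname{symRot}E-\pi_{\mathcal H}(qI)),\varphi\big)&&\forall\varphi\in H_0^1.
\end{aligned}$$

The resulting $u$ is the solution in $H_0^2(\Omega)$ of $\Delta^2u=f$. If $b_1=b_2=0$, then $\mathcal H=0$ and $X=H_{\mathbb T}(\operatorname{symRot})\cap\ker\mathring{\operatorname{Div}}_{\mathbb T}$, so this is the system of [PZ1].

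*Proof.* The first and third problems are coercive by Friedrichs' inequality. The second is coercive because symRot has closed range.

Let $u\in H_0^2$ solve $\Delta^2u=f$. Since $\Delta q=f$, the field $\nabla^2u-qI$ lies in $\ker\operatorname{divDiv}$. By density of test functions in $H^2_0$, $\nabla^2u$ is orthogonal to this kernel. Hence $\nabla^2u-qI$ is the orthogonal projection of $-qI$ onto
$$\ker\operatorname{divDiv}=\operatorname{ran}\operatorname{symRot}\oplus\mathcal H.$$
By the second equation, this means

$$\nabla^2u=qI+\operatorname{symRot}E-\pi_{\mathcal H}(qI).$$

Taking the trace shows that $u$ is the unique solution of the third problem.

Finally, $b_1=0$ gives $(\ker\operatorname{symRot})^\perp=(\operatorname{ran}\operatorname{devGrad})^\perp=\ker\mathring{\operatorname{Div}}_{\mathbb T}$. ∎

Coercivity of the second problem on $X$ is equivalent to symRot having closed range. By Theorem C, it therefore fails on some topologically trivial $C^{0,\alpha}$ domain for every $\alpha<1/2$.
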